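\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\sgn}{sgn}

\title{Singular Integral Estimates of Brascamp-Lieb Type for Transversal Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove singular Brascamp-Lieb inequalities with any number of functions and any number of Calder\'on-Zygmund kernels. The assumptions are that functions coupled by a kernel are pairwise transversal and that each kernel variable enters at most two functions. This covers arbitrary products of flag symbols for all exponents $1<p_j<\infty$, and arbitrary products of bilinear Hilbert transform symbols for $p_j\ge2$. For the rank one Brascamp-Lieb form with distinct directions we also prove the full Marcinkiewicz multiplier theorem. Both theorems are false for H\"older's inequality.
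\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Let $L_j:\R^d\to\R^{d_j}$, $1\le j\le n$, be linear surjections, and let $1<p_j<\infty$ and $0<r<\infty$. The Brascamp-Lieb inequality \cite{BL} for this datum is
\begin{equation}\label{basic}
\Big\|\prod_{j=1}^nf_j(L_jx)\Big\|_{L^r(\R^d)}\lesssim\prod_{j=1}^n\|f_j\|_{p_j}.
\end{equation}
Bennett, Carbery, Christ and Tao \cite{BCCT} proved, for arbitrary positive exponents, that it holds if and only if
\begin{equation}\label{bcct}
\dim V\le\sum_{j=1}^n\frac r{p_j}\dim L_jV
\end{equation}
for every subspace $V\subseteq\R^d$, with equality for $V=\R^d$. A subspace is \emph{critical} if equality holds. A datum satisfying \eqref{basic} is \emph{simple} if only $\{0\}$ and $\R^d$ are critical.

Given a bounded symbol $m$ and Schwartz functions $f_j$, let
\begin{equation}\label{Tm}
T_m(f_1,\dots,f_n)(x):=\int m(\xi_1,\dots,\xi_n)\prod_{j=1}^n\widehat f_j(\xi_j)e^{2\pi i\xi_j\cdot L_jx}\,d\xi.
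\end{equation}
For $m=1$ this is the product in \eqref{basic}. If $m$ is a product of Mikhlin symbols composed with linear maps, then \eqref{Tm} is a singular integral
\begin{equation}\label{kernel}
p.v.\int\prod_{j=1}^nf_j(L_jx-A_jt)\,K_1(t^1)\cdots K_M(t^M)\,dt,\qquad t=(t^1,\dots,t^M),
\end{equation}
with Calder\'on-Zygmund kernels $K_1,\dots,K_M$.

Muscalu and Zhai \cite{MZ}, prompted by a conversation with Bennett, asked when such operators obey \eqref{basic} for data other than H\"older's. They settled one five-linear example with two bi-parameter kernels (see also \cite{LPZ}). The long-term aim they set was a method that reaches a large class of estimates without H\"older scaling.

We know of three general results in this direction.
\begin{itemize}
\item If $r=1$ and all $p_j\le2$, the associated multilinear form can be bounded by the Hausdorff-Young inequality; see Durcik and Thiele \cite{DT}.
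\item Benea and Muscalu \cite{BM} treat arbitrary data with one generic kernel of large dimension. They combine \eqref{basic} with sparse bounds for operators of H\"older type.
\item Becker, Durcik and Lin \cite{BDL} classify the trilinear forms with one kernel and bound those without H\"older scaling.
\end{itemize}

This paper gives a method for \emph{transversal} data. These include the original inequality of \cite{BL} with distinct directions and simple exponents. There is no restriction on the number of functions, on the number of kernels, or on how the kernels overlap. Our results cannot be transferred from the H\"older theory, because their H\"older analogues are false.

\subsection{Connection with Other Multilinear Objects}
Our first theorem concerns \eqref{kernel} when each scalar coordinate of $t$ appears in at most two functions. For H\"older's datum, this class contains
\begin{itemize}
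\item the Coifman-Meyer operators \cite{CM};
\item flag paraproducts of arbitrary complexity \cite{Mu} and their tensor products;
\item the bilinear Hilbert transform \cite{LT} and the rank one operators of \cite{MTT};
\item the twisted paraproduct \cite{Ko} and the simplex multipliers \cite{MTTs};
\item the triangular Hilbert transform, which was bounded only recently \cite{OAI}.
\end{itemize}
It also contains operators that obey no H\"older estimate, such as the tensor product of two bilinear Hilbert transforms \cite{MPTT} and the degenerate simplex multipliers \cite{MTTc}. We show that for transversal data every member of the class is bounded, uniformly in the position of the singularities.

Our second theorem concerns the Marcinkiewicz condition
\begin{equation}\label{marc}
|\partial^\alpha m(\xi)|\lesssim|\xi_1|^{-\alpha_1}\cdots|\xi_n|^{-\alpha_n},\qquad\xi\in(\R\setminus\{0\})^n,
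\end{equation}
for sufficiently many $\alpha$. Every flag symbol satisfies it, and it imposes no product structure. Grafakos and Kalton \cite{GK} showed that \eqref{marc} does not suffice for H\"older's inequality with three functions. We show that it suffices for the rank one Brascamp-Lieb form with any number of distinct directions.

\subsection{Methodology}
The proof of the first theorem has two ingredients.
\begin{enumerate}
\item An \textbf{adapted frequency decomposition} expands the symbol into models in which the functions interact only through equalities of labels. The labels come from repeated bisection of a measure attached to each function, an idea of Christ and Kiselev \cite{CK}.
\item A \textbf{transversality estimate} shows that the models built from fine bisections are small. It takes the place of localization in space, and no time-frequency analysis is needed.
\end{enumerate}
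For the second theorem we first bound $N$ scales with a loss $N^\epsilon$. Maximal functions of finitely many multipliers enter here, as in \cite{GK} and \cite{GHS}. We then turn the loss into a gain by transversality and repeated use of the Cauchy-Schwarz inequality, in the manner of Gowers \cite{Go}.

\subsection{Structure}
Section \ref{s:main} states the results and Section \ref{s:prelim} collects tools. Section \ref{s:model} introduces the model operators, which are estimated in Section \ref{s:modelproof}. Section \ref{s:marc} proves the Marcinkiewicz theorem. The reduction to the models is carried out in Appendix I, and the counterexamples are in Appendix II.

\section{Main Results}\label{s:main}

Let $\mathcal M(\R^N)$ be the class of symbols with $|\partial^\alpha\sigma(\eta)|\lesssim|\eta|^{-|\alpha|}$ for $\eta\ne0$ and sufficiently many $\alpha$.

\begin{definition}
Two indices $i\ne j$ are \emph{transversal} if
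$$\dim\,(L_i,L_j)V=\dim L_iV+\dim L_jV\quad\text{for every critical subspace }V.$$
For a simple datum this says that $(L_i,L_j):\R^d\to\R^{d_i}\times\R^{d_j}$ is onto.
\end{definition}

\begin{definition}
A \emph{binary symbol} is a function $\sigma(\ell_1(\xi),\dots,\ell_N(\xi))$. Here $\sigma\in\mathcal M(\R^N)$, and each $\ell_a$ is a non-constant real affine function that depends on at most two of the vectors $\xi_1,\dots,\xi_n$. The symbol \emph{involves} the index $j$ if some $\ell_a$ depends on $\xi_j$.
\end{definition}

A binary symbol may involve any number of indices. For instance, a Mikhlin symbol in any subset of the coordinates of $\xi$ is binary, with each $\ell_a$ depending on one vector only.

\begin{theorem}\label{main}
Suppose that \eqref{basic} holds, with $1<p_j<\infty$ and $0<r<\infty$. Let $m=m_1\cdots m_M$ be a product of binary symbols. Assume that
\begin{enumerate}[(i)]
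\item any two distinct indices involved in the same factor are transversal;
\item $p_i,p_j\ge2$ whenever one of the functions $\ell_a$ depends on two vectors $\xi_i$ and $\xi_j$.
\end{enumerate}
Then
$$\|T_m(f_1,\dots,f_n)\|_{L^r(\R^d)}\lesssim\prod_{j=1}^n\|f_j\|_{p_j}.$$
The constant does not depend on the coefficients of the functions $\ell_a$.
\end{theorem}

For the second theorem let all $d_j=1$ and $r=1$. Put $\Gamma:=\{\xi\in\R^n:\sum_j\xi_jL_j=0\}$ and
$$\Lambda(f_1,\dots,f_n):=\int_{\R^d}\prod_jf_j(L_jx)\,dx,\qquad\Lambda_m(f_1,\dots,f_n):=\int_\Gamma m(\xi)\prod_j\widehat f_j(\xi_j)\,d\xi.$$
Lebesgue measure on $\Gamma$ is normalized so that $\Lambda_1=\Lambda$. Let $\Delta_k$ denote the smooth Littlewood-Paley projections on $\R$.

\begin{theorem}\label{mainmarc}
Let $d\ge2$ and let $L_1,\dots,L_n$ be pairwise non-proportional linear forms on $\R^d$. Suppose that the datum with exponents $p_1,\dots,p_n$ and $r=1$ is simple. Then
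\begin{equation}\label{uncond}
\sum_{k\in\Z^n}|\Lambda(\Delta_{k_1}f_1,\dots,\Delta_{k_n}f_n)|\lesssim\prod_{j=1}^n\|f_j\|_{p_j}.
\end{equation}
Consequently $|\Lambda_m(f_1,\dots,f_n)|\lesssim\prod_j\|f_j\|_{p_j}$ for every $m$ satisfying \eqref{marc}.
\end{theorem}

Here $\sum_j1/p_j=d$. Thus for $n>2d$ no admissible exponents lie in the Hausdorff-Young range.

\subsection{Optimality}
Condition (i) cannot be dropped from Theorem \ref{main}, by \cite{MPTT}. The next proposition deals with the other hypotheses.

\begin{proposition}\label{sharp}
Each of the following occurs for a simple datum of pairwise non-proportional forms on $\R^2$.
\begin{enumerate}[(a)]
\item Theorem \ref{main} fails if $2$ in (ii) is replaced by a smaller number.
\item Theorem \ref{main} fails, with all $p_j\ge2$, if the $\ell_a$ may depend on three vectors.
\item Condition \eqref{marc} gives no bound for the operator $T_m$, even if $m$ is a product of two such symbols in two variables each.
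\end{enumerate}
\end{proposition}

\begin{remark}
We do not settle the singular Brascamp-Lieb problem in general. Theorem \ref{main} says nothing about kernels that couple non-transversal functions, so it does not contain the theorem of \cite{MZ}. A single kernel whose variables enter many functions is also beyond our method. The example in (b) uses two such kernels.
\end{remark}

\subsection{Application - Transversal Waves and Nonlinear Maps}
For $n\ge3$ pairwise non-proportional forms on $\R^2$, the datum is simple exactly when $\sum_j1/p_j=2/r$ and all $p_j>r$. The indicator of $(0,\infty)$ lies in $\mathcal M(\R)$. Hence Theorem \ref{main} has the following special case.

\begin{corollary}
Let $n\ge3$, let $c_1,\dots,c_n$ be distinct speeds, and let $\sum_j1/p_j=2/r$ with $\max(1,r)<p_j<\infty$. Let $m=\prod_{S\subseteq\{1,\dots,n\}}m_S(\xi_S)$ with $m_S\in\mathcal M(\R^S)$. Then
$$\Big\|\int_{\R^n}m(\xi)\prod_j\widehat f_j(\xi_j)e^{2\pi i\xi_j(x-c_jt)}d\xi\Big\|_{L^r_{x,t}}\lesssim\prod_j\|f_j\|_{p_j}.$$
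If all $p_j\ge2$, the integral may be restricted by any finite set of inequalities $a\xi_i+b\xi_j<c$, uniformly in their coefficients. In particular, every simplex multiplier $\one[a_1\xi_1<\dots<a_n\xi_n]$ maps $L^2\times\dots\times L^2$ to $L^{4/n}(\R^2)$.
\end{corollary}

The proof of Theorem \ref{main} also applies to nonlinear maps.

\begin{corollary}\label{nonlinear}
Under the hypotheses of Theorem \ref{main}, let $B_j$ be $C^2$ maps near $0$ with $dB_j(0)=L_j$. Then there is a neighborhood $U$ of $0$ such that
$$\big\|\big(m(D)(f_1\otimes\dots\otimes f_n)\big)(B_1(x),\dots,B_n(x))\big\|_{L^r(U)}\lesssim\prod_j\|f_j\|_{p_j}.$$
\end{corollary}

\section{Preliminaries}\label{s:prelim}

\subsection{Terminology}
We write $e(s):=e^{2\pi is}$, and $\phi(D)$ for the Fourier multiplier operator with symbol $\phi$. For a family of functions, $\|(f_s)_s\|_q$ is the $L^q$ norm of $(\sum_s|f_s|^2)^{1/2}$. A set of symbols is \emph{$R$-bounded} on $L^q$ if $\|(\phi_s(D)f_s)_s\|_q\lesssim\|(f_s)_s\|_q$ for all $\phi_s$ in the set. A product of $R$-bounded sets is $R$-bounded.

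Put $\mathbb A_k:=\{s\in\R:2^{k-1}<|s|\le2^k\}$. We take $\Delta_k:=\psi(2^{-k}D)$, where $\psi\ge0$ is smooth, even and supported in $\frac12\le|s|\le2$, and $\sum_k\psi(2^{-k}s)=1$ for $s\ne0$.

\subsection{Useful Theorems}
Let $\lambda$ be a non-constant affine function on a Euclidean space, and put $P_E:=\one_E(\lambda(D))$ for $E\subseteq\R$. The next estimates follow from their scalar one-dimensional versions \cite{Gr}, \cite{RdF} by Fubini's theorem and the Marcinkiewicz-Zygmund theorem.

\begin{theorem}\label{classical}
The following hold for $\ell^2$-valued functions, with constants depending only on $q$.
\begin{enumerate}
\item (M. Riesz) $\|(P_{I_s}f_s)_s\|_q\lesssim\|(f_s)_s\|_q$ for arbitrary intervals $I_s$ and $1<q<\infty$.
\item (Littlewood-Paley) $\|(P_{\mathbb A_k}f)_k\|_q\sim\|f\|_q$ for $1<q<\infty$.
\item (Rubio de Francia) $\|(P_{I_s}f)_s\|_q\lesssim\|f\|_q$ for disjoint intervals $I_s$ and $2\le q<\infty$.
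\end{enumerate}
\end{theorem}

\begin{lemma}\label{Rbound}
Let $\lambda,\lambda'$ be non-constant affine functions and let $1<q<\infty$. The symbols
$$\sum_{k\in\Z}\one[\lambda(\xi)-z\in\mathbb A_k]\,\tau_k(\lambda'(\xi)),\qquad z\in\R,\quad\|\tau_k\|_\infty+\operatorname{Var}\tau_k\le1,$$
form an $R$-bounded set on $L^q$, with a constant depending only on $q$.
\end{lemma}

\begin{proof}
Let $\phi_s$ be such symbols, with data $z_s$ and $\tau_{s,k}$, and put $Q_{s,k}:=P_{z_s+\mathbb A_k}$. Modulating each $f_s$ and using Theorem \ref{classical}(2), we get $\|(Q_{s,k}f_s)_{s,k}\|_q\sim\|(f_s)_s\|_q$. Each $\tau_{s,k}$ is an average of bounded multiples of indicators of intervals. So Theorem \ref{classical}(1) and convexity give
$$\|(\phi_s(D)f_s)_s\|_q\sim\|(\tau_{s,k}(\lambda'(D))Q_{s,k}f_s)_{s,k}\|_q\lesssim\|(Q_{s,k}f_s)_{s,k}\|_q\sim\|(f_s)_s\|_q.\qedhere$$
\end{proof}

We also use three standard facts about Muckenhoupt weights \cite{Gr}. Here $\mathbf M$ is the Hardy-Littlewood maximal operator.

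\begin{theorem}\label{weights}
Let $1<s<\infty$.
\begin{enumerate}
\item If $0<\tau<1$ and $0<\mathbf Mg<\infty$ a.e., then $(\mathbf Mg)^\tau\in A_1$, uniformly in $g$.
\item If $w,w'\in A_1$, then $w'w^{1-s}\in A_s$.
\item If $u\in A_s$ and finitely many bounded functions $G_k$ have Fourier support in $\{|\xi|\sim2^k\}$, then $\|\sum_kG_k\|_{L^s(u)}\lesssim\|(\sum_k|G_k|^2)^{1/2}\|_{L^s(u)}$.
\end{enumerate}
\end{theorem}

\subsection{Spectral Measures}
We need a substitute for $|\widehat f|^2d\xi$ when $f$ is measured in $L^p$. Put $q:=2p$ if $p>2$, $q:=2$ if $p=2$, and $q:=(1+p)/2$ if $1<p<2$.

\begin{lemma}\label{spectral}
There is $\theta=\theta(p)\in(0,1]$ with the following property. For every Schwartz function $f$ with $\|f\|_p=1$ there is an absolutely continuous probability measure $\mu$ such that
$$\|U(D)f\|_{L^p(\ell^2)}\le A^{1-\theta}\Big(\int|U|^2d\mu\Big)^{\theta/2}$$
for every bounded $\ell^2$-valued symbol $U$ with $\|U(D)\|_{L^q\to L^q(\ell^2)}\le A$.
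\end{lemma}

\begin{proof}
For $p=2$ this is Plancherel's theorem. Otherwise let $\frac1{p(z)}:=\frac{1-z}q+\frac z2$, and choose $\theta\in(0,1)$ with $p(\theta)=p$. Let $g$ be a simple $\ell^2$-valued function with $\|g\|_{p'}=1$. Put
$$f_z:=|f|^{p/p(z)-1}f,\qquad g_z:=|g|^{p'(1-1/p(z))-1}g,\qquad\Phi(z):=\int U(D)f_z\cdot g_z.$$
The function $\Phi$ is bounded and continuous on $0\le\operatorname{Re}z\le1$ and analytic inside. Moreover
$$|\Phi(iy)|\le A,\qquad|\Phi(1+iy)|^2\le\int|U|^2|\widehat{f_{1+iy}}|^2.$$
Since $\log|\Phi|$ is subharmonic, there is a probability measure $\omega$ on $\R$, depending only on $\theta$, with
$$\log|\Phi(\theta)|\le(1-\theta)\log A+\theta\int\log|\Phi(1+iy)|\,d\omega(y).$$
Let $\mu$ have density $\int|\widehat{f_{1+iy}}|^2d\omega(y)$. It has mass one and does not depend on $U$ or $g$. Apply Jensen's inequality and take the supremum over $g$.
\end{proof}

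\subsection{The Transversality Estimate}

\begin{lemma}\label{trans}
Suppose that \eqref{basic} holds and that $i,j$ are transversal. There is $\delta>0$ such that
$$\int_{\R^d}\gamma(L_ix,L_jx)\prod_lg_l(L_lx)^r\,dx\lesssim\Big(\iint\gamma(u,v)g_i(u)^{p_i}g_j(v)^{p_j}\,du\,dv\Big)^\delta$$
for all Borel functions with $0\le\gamma\le1$, $g_l\ge0$ and $\|g_l\|_{p_l}\le1$.
\end{lemma}

\begin{proof}
Let $c_l:=r/p_l$. Add to the datum the surjection $(L_i,L_j)$ with weight $\delta$, and lower the weights $c_i,c_j$ by $\delta$. For critical $V$ the right side of \eqref{bcct} is unchanged, by transversality. For the other $V$ the gap in \eqref{bcct} is bounded below, because the dimensions take finitely many values. So the enlarged datum satisfies the criterion of \cite{BCCT} when $\delta$ is small. Apply its Brascamp-Lieb inequality to the right side of
$$\gamma\prod_lg_l^r\le(\gamma g_i^{p_i}g_j^{p_j})^\delta(g_i^{p_i})^{c_i-\delta}(g_j^{p_j})^{c_j-\delta}\prod_{l\ne i,j}(g_l^{p_l})^{c_l}.\qedhere$$
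\end{proof}

\section{Discrete Model Operators}\label{s:model}

Assume \eqref{basic} and fix Schwartz functions with $\|f_j\|_{p_j}=1$. Let $q_j$ and $\mu_j$ be the exponents and measures that Lemma \ref{spectral} attaches to them.

\begin{definition}
A \emph{model symbol} is a function
$$\mm(\xi)=\prod_j\phi_j(\xi_j)\prod_{i<j}\one[\kappa_{ij}(\xi_i)=\kappa_{ji}(\xi_j)].$$
Here $|\phi_j|\le1$, and the \emph{labels} $\kappa_{ij}$ are measurable maps into countable sets. With $\kappa_j:=(\kappa_{ji})_{i\ne j}$, we require that the square function
$$S_jh:=\Big(\sum_\alpha\big|(\phi_j\one[\kappa_j=\alpha])(D)h\big|^2\Big)^{1/2}$$
have norm at most one on $L^{p_j}$ and on $L^{q_j}$. The \emph{size} of $\mm$ is the smallest of the numbers $1$ and
$$\sup_\alpha\mu_i\{\phi_i\ne0,\ \kappa_{ij}=\alpha\},\qquad(i,j)\text{ an ordered transversal pair}.$$
\end{definition}

\begin{theorem}\label{model}
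There is $c>0$ such that $\|T_\mm(f_1,\dots,f_n)\|_r\lesssim\size(\mm)^c$ for every model symbol $\mm$.
\end{theorem}

\begin{theorem}\label{reduction}
Let $m$ be as in Theorem \ref{main} and let $c>0$. Then $m=\sum_\nu a_\nu\mm_\nu$ a.e., with scalars $a_\nu$ and model symbols $\mm_\nu$ such that
$$\sum_\nu|a_\nu\mm_\nu|\lesssim1\ \text{ a.e.},\qquad\sum_\nu\big(|a_\nu|\size(\mm_\nu)^c\big)^{\min(1,r)}\lesssim1.$$
The constants depend neither on the $f_j$ nor on the coefficients of the $\ell_a$.
\end{theorem}

These two statements imply Theorem \ref{main}. Indeed, dominated convergence gives $T_m(f_1,\dots,f_n)=\sum_\nu a_\nu T_{\mm_\nu}(f_1,\dots,f_n)$ at every point, and $\|\cdot\|_r^{\min(1,r)}$ is subadditive.

\section{Proof of Theorem \ref{model}}\label{s:modelproof}

\subsection{Pointwise estimate}
Put $F_j^\alpha:=(\phi_j\one[\kappa_j=\alpha])(D)f_j$ and $g_j:=S_jf_j$, so that $\|g_j\|_{p_j}\le1$. The functions $F_j^\alpha$ are continuous and $\sum_\alpha|F_j^\alpha|\le\|\widehat f_j\|_1$. At every point $(u_1,\dots,u_n)$,
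\begin{equation}\label{network}
\mm(D)(f_1\otimes\dots\otimes f_n)(u_1,\dots,u_n)=\sum_{(\alpha_{ij})}\prod_jF_j^{(\alpha_{ji})_{i\ne j}}(u_j),
\end{equation}
where the sum runs over arrays with $\alpha_{ij}=\alpha_{ji}$.

If every summation index occurs in exactly two factors, repeated use of the Cauchy-Schwarz inequality bounds a sum of products by the product of the $\ell^2$ norms of the factors. Hence \eqref{network} is at most $\prod_jg_j(u_j)$ in modulus. By \eqref{basic}, this proves the theorem when the size is $1$.

Suppose now that the size $\eta$ is attained at a transversal pair, say $(1,2)$. Write the labels of $F_1$ and $F_2$ as $(\alpha,\beta)$ and $(\alpha,\beta')$, where $\alpha=\alpha_{12}$. Put
$$G(u,v):=\Big(\sum_{\beta,\beta'}\Big|\sum_\alpha F_1^{\alpha\beta}(u)F_2^{\alpha\beta'}(v)\Big|^2\Big)^{1/2}.$$
Then $G(u,v)=\gamma(u,v)g_1(u)g_2(v)$ with $0\le\gamma\le1$. If we sum over $\alpha_{12}$ first in \eqref{network}, every remaining index still occurs in exactly two factors. Therefore
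\begin{equation}\label{pointwise}
|\mm(D)(f_1\otimes\dots\otimes f_n)(u_1,\dots,u_n)|\le\gamma(u_1,u_2)\prod_jg_j(u_j).
\end{equation}

\subsection{Application of transversality}
Fix $v$ with $g_2(v)>0$. Then $G(\cdot,v)=|U(D)f_1|$ for the $\ell^2$-valued symbol
$$U_{\beta\beta'}(\xi):=\phi_1(\xi)\sum_\alpha\one[\kappa_1(\xi)=(\alpha,\beta)]\,F_2^{\alpha\beta'}(v).$$
By the Cauchy-Schwarz inequality, $|U(D)h|\le g_2(v)S_1h$ for every $h$. So $U(D)$ has norm at most $g_2(v)$ on $L^{q_1}$. Also
$$\int|U|^2d\mu_1=\sum_{\alpha,\beta'}|F_2^{\alpha\beta'}(v)|^2\int_{\kappa_{12}=\alpha}|\phi_1|^2d\mu_1\le\eta\,g_2(v)^2.$$
Lemma \ref{spectral} gives $\|\gamma(\cdot,v)g_1\|_{p_1}\le\eta^{\theta/2}$.

The measures $g_1^{p_1}du$ and $g_2^{p_2}dv$ have mass at most one, and $\gamma\le1$. It follows that
$$\iint\gamma^rg_1^{p_1}g_2^{p_2}\,du\,dv\le\eta^{\theta\min(r,p_1)/2}.$$
Put $u_j=L_jx$ in \eqref{pointwise} and apply Lemma \ref{trans} to $\gamma^r$. This proves Theorem \ref{model}. \qed

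\begin{proof}[Proof of Corollary \ref{nonlinear}]
By \cite{BBBCF}, a Brascamp-Lieb inequality with finite constant remains true near $0$ when the linear maps are replaced by $C^2$ maps with the same derivatives at $0$. Apply this to the given datum and to the finitely many enlarged data in Lemma \ref{trans}. Then \eqref{basic} and Lemma \ref{trans} hold on a neighborhood of $0$ with $B_j$ in place of $L_j$. Since \eqref{pointwise} holds at every point, the rest of the proof is unchanged.
\end{proof}

\section{Proof of Theorem \ref{mainmarc}}\label{s:marc}

Only finitely many distinct inequalities occur in \eqref{bcct}. Hence the simple exponents form a relatively open subset of $\{\sum_j1/p_j=d\}$. In this section, exponents denoted by $c$ never depend on $\epsilon$.

\subsection{Estimate for finitely many scales}

\begin{lemma}\label{finite}
Assume the hypotheses of Theorem \ref{mainmarc}. Let $\|f_j\|_{p_j}\le1$, let $\K_j\subset\Z$ have at most $N$ elements, and let $\|\Delta_kf_j\|_{p_j}\le\eta$ for all $j$ and $k\in\K_j$. Then, for some $c>0$ and every $\epsilon>0$,
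$$\sum_{k\in\K_1\times\dots\times\K_n}|\Lambda(\Delta_{k_1}f_1,\dots,\Delta_{k_n}f_n)|\lesssim_\epsilon N^\epsilon\eta^c.$$
\end{lemma}

\begin{proof}
\textbf{Weights.} We may assume that no $f_j$ vanishes identically. Take $\tau<1$ close to $1$ and $\tau p_j<t_j<p_j$. Put
$$W_j:=\Big(\mathbf M\Big[\Big(\sum_k|\Delta_kf_j|^2\Big)^{t_j/2}\Big]\Big)^{1/t_j},\qquad w_J(x):=\prod_{j\in J}W_j(L_jx).$$
Then $\|W_j\|_{p_j}\lesssim1$, and $W_j^{\tau p_j}\in A_1$ by Theorem \ref{weights}(1).

Let $J$ be a proper subset of $\{1,\dots,n\}$. Replace $p_j$ by $\tau p_j$ for $j\in J$, and raise the other exponents slightly to restore the scaling. The datum remains simple. For a cube $Q$, apply its inequality to $W_j\one_{L_jQ}$ for $j\in J$ and to $\one_{L_jQ}$ for $j\notin J$. This gives
$$\frac1{|Q|}\int_Qw_J\lesssim\prod_{j\in J}\Big(\frac1{|L_jQ|}\int_{L_jQ}W_j^{\tau p_j}\Big)^{\frac1{\tau p_j}}\lesssim\operatorname*{ess\,inf}_Qw_J.$$
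So $w_J\in A_1(\R^d)$ for every proper subset $J$.

The measure $dP:=w_{\{1,\dots,n\}}dx$ has bounded mass by \eqref{basic}. Let $X_{j,k}:=(\Delta_kf_j/W_j)\circ L_j$ for $k\in\K_j$, and $X_{j,k}:=0$ otherwise. Then $\sum_k|X_{j,k}|^2\le1$.

\textbf{Moments.} We claim that for every proper subset $J$, all coefficients $|a(k)|\le1$, all $1<s<\infty$ and all $\epsilon>0$,
\begin{equation}\label{chaos}
Z:=\sum_{k\in\Z^J}a(k)\prod_{j\in J}X_{j,k_j}\quad\text{satisfies}\quad\|Z\|_{L^s(P)}\lesssim_{s,\epsilon}N^\epsilon.
\end{equation}
If this holds for $J$, it also holds for the maximum of $N$ such sums. Indeed, $\|\max_k|Z_k|\|_s\lesssim N^{1/t}\max_k\|Z_k\|_t$ for every $t\ge s$.

We use induction on $|J|$; the case $J=\emptyset$ is trivial. Split the sum into boundedly many parts so that, in each part, one fixed coordinate $k_i$ is maximal and one of two cases holds. Here $C_0$ is a large constant depending on the forms.

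In the first case, $k_j=k_i-h$ for a fixed $j\ne i$ and a fixed $0\le h<C_0$. Then $Z=\sum_kX_{i,k}X_{j,k-h}Z_k$, where the $Z_k$ are sums of the same kind for $J\setminus\{i,j\}$. Hence $|Z|\le\max_k|Z_k|$.

In the second case, $k_j\le k_i-C_0$ for all $j\in J\setminus\{i\}$. Then $Z=\sum_kX_{i,k}Z_k$, and $w_JX_{i,k}Z_k$ has Fourier support in $\{|\xi|\sim2^k\}$. The weight $u:=w_{J^c}w_J^{1-s}$ lies in $A_s$. By Theorem \ref{weights}(3),
$$\int|Z|^sdP=\int|w_JZ|^su\lesssim\int\Big(\sum_k|w_JX_{i,k}Z_k|^2\Big)^{s/2}u\le\int\max_k|Z_k|^sdP.$$
This proves \eqref{chaos}.

\textbf{Conclusion.} Non-proportionality gives $|\xi_iL_i+\xi_jL_j|\gtrsim|\xi_i|+|\xi_j|$. So $\Lambda(\Delta_{k_1}f_1,\dots,\Delta_{k_n}f_n)$ vanishes unless the \emph{three} largest coordinates of $k$ differ by $O(1)$. Replace the absolute values in the lemma by unimodular coefficients. The sum is then a bounded number of terms
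$$\int\sum_kX_{i,k}X_{j,k-h}X_{l,k-h'}Z_k\,dP,$$
with $i,j,l$ distinct and $Z_k$ as in \eqref{chaos}. Each term is at most
$$\int\gamma^{1/2}\max_k|Z_k|\,dP\lesssim N^\epsilon\Big(\int\gamma\,dP\Big)^{1/2},\qquad\gamma:=\sum_k|X_{i,k}X_{j,k-h}|^2\le1.$$
By Lemma \ref{trans},
$$\Big(\int\gamma\,dP\Big)^{1/\delta}\lesssim\sum_{k\in\K_i}\int|\Delta_kf_i|^2W_i^{p_i-2}\int|\Delta_{k-h}f_j|^2W_j^{p_j-2}\lesssim\max_{k\in\K_i}\int|\Delta_kf_i|W_i^{p_i-1}\lesssim\eta.\qedhere$$
\end{proof}

\subsection{Cauchy-Schwarz argument}
Lemma \ref{finite} gains only when all the functions have small Littlewood-Paley pieces. We need a gain when only some of them do.

\begin{lemma}\label{CS}
Let the forms be as in Theorem \ref{mainmarc}, let $\emptyset\ne J\subseteq\{1,\dots,n\}$, and let $\|f_j\|_1,\|f_j\|_\infty\le1$ for all $j$. For $j\in J$, let $\K_j$ have at most $N$ elements, and let $\|\Delta_kf_j\|_2\le\eta\le1$ for $k\in\K_j$. Then, for some $c>0$ and every $\epsilon>0$,
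\begin{equation}\label{CSbound}
\sum_{k\in\prod_{j\in J}\K_j}\Big|\int\prod_{j\notin J}f_j(L_jx)\prod_{j\in J}\Delta_{k_j}f_j(L_jx)\,dx\Big|\lesssim_\epsilon N^\epsilon\eta^c.
\end{equation}
\end{lemma}

\begin{proof}
A \emph{configuration} consists of
\begin{itemize}
\item a finite-dimensional space $X$ and a linear map $\iota:\R^d\to X$;
\item a finite family of pairwise non-proportional forms that spans $X^*$;
\item for each form $\ell$, a color $j\in\{1,\dots,n\}$ with $\ell\circ\iota=L_j$, where at least one color used lies in $J$.
\end{itemize}
We prove \eqref{CSbound} for every configuration, with one function for each form and one summation index for each form whose color lies in $J$. The proof is by induction on the number of colors outside $J$ that are used.

\textbf{No such color.} Partition the family into as many parts as possible so that $X^*$ is the direct sum of their spans. The sum in \eqref{CSbound} factors over the parts, so we may assume that there is only one. If it consists of a single form, the sum is zero because $\int\Delta_kf=0$.

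Otherwise $\dim X\ge2$. Following Barthe's description of the admissible exponents \cite{Ba}, let $1/p_\ell>0$ be the proportion of the bases in the family that contain $\ell$. Every basis has at least $\dim V$ forms that do not vanish on a given subspace $V$. This gives \eqref{bcct}, with equality for $V=X$.

Suppose that $V\ne\{0\},X$ is critical. Then every basis has exactly $\dim V$ forms outside $V^\perp$. The forms outside $V^\perp$ therefore span a space of dimension $\dim V$, and this space is complementary to the span of the other forms. This contradicts the maximality of the partition. So the datum is simple, and the choice $V=\ker\ell$ shows that $p_\ell>1$.

Interpolation with $L^1$ or $L^\infty$ gives $\|\Delta_kf_\ell\|_{p_\ell}\lesssim\eta^{c}$. Now Lemma \ref{finite} applies.

\textbf{Induction step.} Let $b\notin J$ be a color that is used. Insert unimodular coefficients to write the sum as $\int_XGR$. Here $G$ is the product of the functions of color $b$, and $R$ is a linear combination of products of the remaining factors.

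Let $Y'$ be the common kernel of the forms of color $b$, and let $Y$ be the common kernel of the other forms. Then $Y\cap Y'=\{0\}$, so the forms of color $b$ span the duals of both $Y$ and $X/Y'$. Use the $L^1$ bounds for a basis of these forms and the $L^\infty$ bounds for the rest. It follows that
$$\widetilde G(x):=\int_YG(x+y)\,dy$$
has bounded $L^\infty$ and $L^1$ norms on $X/(Y+Y')$, hence bounded $L^2$ norm.

The function $R$ is defined on $X_0:=X/Y$. Let $Y_0:=(Y+Y')/Y$. The Cauchy-Schwarz inequality on $X_0/Y_0$ gives
\begin{equation}\label{doubling}
\Big|\int_XGR\Big|^2\lesssim\int_{X_1}R(x)\overline{R(x')},\qquad X_1:=\{(x,x')\in X_0^2:x-x'\in Y_0\}.
\end{equation}

For each form $\ell$ of color $j\ne b$, give $\ell(x)$ and $\ell(x')$ the color $j$. We check that these forms, with the diagonal map induced by $\iota$, make up a configuration on $X_1$. They span $X_1^*$. Restriction to the diagonal shows that two of them can be proportional only if they are $\ell(x)$ and $\ell(x')$, and that these then coincide. In that case $\ell$ vanishes on $Y'\supseteq\iota(\ker L_b)$. This is impossible, since $L_j$ does not vanish on $\ker L_b$.

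Finally $\overline{\Delta_kf}=\Delta_k\overline f$. So the right side of \eqref{doubling} is at most a sum \eqref{CSbound} for the new configuration, which does not use the color $b$.
\end{proof}

\subsection{Summation}
Suppose first that $|f_j|\le\one_{E_j}$ and $|E_j|=2^{t_j}$ with $t_j\in\Z$. Put $\rho:=2^{\max t_j-\min t_j}$. We claim that for some $\beta>0$,
\begin{equation}\label{restricted}
\sum_{k\in\Z^n}|\Lambda(\Delta_{k_1}f_1,\dots,\Delta_{k_n}f_n)|\lesssim\rho^{-\beta}\prod_j|E_j|^{1/p_j}.
\end{equation}
After a dyadic dilation we may assume $\min t_j=0$. The functions $f_j/\rho$ then have $L^1$ and $L^\infty$ norms at most one. For $l\ge0$ let
$$\K_{j,l}:=\{k:2^{-l-1}<\|\Delta_kf_j/\rho\|_2^2\le2^{-l}\},\qquad\text{so that }\#\K_{j,l}\le2^{l+1}.$$
Let $\Sigma_{\mathbf l}$ be the part of the sum over $\prod_j\K_{j,l_j}$, and let $l_*:=\max_jl_j$. We estimate $\Sigma_{\mathbf l}$ in two ways.

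For the first bound, lower $1/p_j$ by a small fixed amount $3\beta$ for an index with $|E_j|=\rho$, and raise it by $3\beta$ for an index with $|E_j|=1$. The datum remains simple. Lemma \ref{finite} with $\eta\sim1$ gives
\begin{equation}\label{bound1}
\Sigma_{\mathbf l}\lesssim_\epsilon2^{\epsilon l_*}\rho^{-3\beta}\prod_j|E_j|^{1/p_j}.
\end{equation}

For the second bound, relabel so that $l_1\le\dots\le l_n$, and let $0\le a<n$. For each fixed $k_1,\dots,k_a$, apply Lemma \ref{CS} with $J=\{a+1,\dots,n\}$. For some $0<c\le1$ we obtain
$$\Sigma_{\mathbf l}\lesssim_\epsilon\rho^n\,2^{l_1+\dots+l_a}\,2^{\epsilon l_*}\,2^{-2cl_{a+1}}.$$
Choose the largest $a$ with $l_1+\dots+l_a\le cl_{a+1}$; the value $a=0$ qualifies. For $a<b<n$, maximality gives $l_{b+1}\le(n/c)l_b$. Hence $l_{a+1}\ge(c/n)^nl_*$. With $\epsilon$ small we get, for some $c'>0$,
\begin{equation}\label{bound2}
\Sigma_{\mathbf l}\lesssim\rho^n2^{-c'l_*}\le\rho^n2^{-c'l_*}\prod_j|E_j|^{1/p_j}.
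\end{equation}

Take a geometric mean of \eqref{bound1} and \eqref{bound2}, with a small fixed weight on \eqref{bound2}. Then choose $\epsilon$ in \eqref{bound1} small compared with that weight. This gives $\Sigma_{\mathbf l}\lesssim2^{-c''l_*}\rho^{-\beta}\prod_j|E_j|^{1/p_j}$ with $c''>0$. Summing in $\mathbf l$ proves \eqref{restricted}.

For general $f_j$, the decreasing rearrangement provides a decomposition
$$f_j=\sum_{t\in\Z}a_{j,t}2^{-t/p_j}f_{j,t},\qquad|f_{j,t}|\le\one_{E_{j,t}},\quad|E_{j,t}|=2^t,\quad\|(a_{j,t})_t\|_{\ell^{p_j}}\lesssim\|f_j\|_{p_j}.$$
By \eqref{restricted}, the left side of \eqref{uncond} is at most a constant times
$$\sum_{t\in\Z^n}2^{-\beta(\max t_j-\min t_j)}\prod_j|a_{j,t_j}|.$$
Fix the differences $t_j-t_1$ and apply H\"older's inequality in $t_1$, which is allowed because $\sum_j1/p_j\ge1$. This proves \eqref{uncond}.

Finally, let $m$ satisfy \eqref{marc}. No coordinate $\xi_j$ vanishes identically on $\Gamma$. Otherwise some line would be annihilated by every form except $L_j$, and \eqref{bcct} would force $p_j\le1$. We may therefore decompose $m$ dyadically on $\Gamma$. Fourier series give
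$$m(\xi)\prod_j\psi(2^{-k_j}\xi_j)=\sum_{w\in\Z^n}c_{w,k}\prod_j\psi(2^{-k_j}\xi_j)\,e(w_j2^{-k_j}\xi_j/8),$$
where $\sup_k|c_{w,k}|$ decays like a high power of $|w|$. Restrict each $k_j$ to one residue class modulo $10$. The exponentials in $\xi_j$ are then restrictions of a single Mikhlin multiplier, whose norm on $L^{p_j}$ is $O(1+|w_j|)$. Absorb it into $f_j$, apply \eqref{uncond}, and sum in $w$. \qed

\section{Appendix I - Reduction to Model Operators}

We prove Theorem \ref{reduction}. The first three steps treat one factor $\sigma(\ell_1,\dots,\ell_N)$. All identities hold almost everywhere.

\subsection{Locating the singularity}
Suppose that $\ell_a=\lambda(\xi_i)-\lambda'(\xi_j)$, where $i\ne j$ and $\lambda,\lambda'$ are non-constant. Let $\pi$ be the average of $\lambda_*\mu_i$ and a Gaussian measure. It has no atoms and has full support. For $l\ge0$, let $\mathcal D_l$ be the partition of $\R$ into $2^l$ intervals of equal $\pi$-measure. Each $I\in\mathcal D_l$ splits at a point $z_I$ into a left half $I^-$ and a right half $I^+$, both in $\mathcal D_{l+1}$.

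For almost every $(s,s')$ there are a unique \emph{level} $l$ and a unique sign such that $s\in I^\pm$ and $s'\in I^\mp$ for some $I\in\mathcal D_l$. Then
$$s-s'=\pm(|s-z_I|+|s'-z_I|).$$
We split the symbol according to this level and sign, with $s=\lambda(\xi_i)$ and $s'=\lambda'(\xi_j)$. Note that
\begin{equation}\label{mass1}
\mu_i\{\lambda\in I\}\le2^{1-l}\qquad(I\in\mathcal D_l).
\end{equation}

For a fixed level we attach to $\ell_a$ two \emph{slots} $b$ and $b'$, belonging to $i$ and $j$, with $\lambda_b:=\lambda$ and $\lambda_{b'}:=\lambda'$. For the slot $b$, let $I_b$ be the interval of $\mathcal D_l$ containing $\lambda_b(\xi_i)$, and put $\zeta_b:=|\lambda_b(\xi_i)-z_{I_b}|$. Define $k_b\in\Z$ by $\zeta_b\in\mathbb A_{k_b}$. These are functions of $\xi_i$ alone. The slot $b'$ is treated in the same way.

If $\ell_a=\lambda(\xi_i)$ depends on one vector, we split according to its sign. We attach to it one slot, with $I_b:=\R$ and $z_\R:=0$.

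Each piece of the symbol is now a product of three kinds of factors:
\begin{itemize}
\item cutoffs that fix the signs of $\lambda_b-z_{I_b}$;
\item equalities $\one[I_b=I_{b'}]$;
\item the function $\sigma(A\zeta)$, where $(A\zeta)_a$ is $\pm(\zeta_b+\zeta_{b'})$ or $\pm\zeta_b$.
\end{itemize}
The matrix $A$ preserves the $\ell^1$ norm on the positive orthant, and it does not depend on the intervals or the levels.

\subsection{Littlewood-Paley decomposition}
This step follows Coifman and Meyer \cite{CM}. Order the slots, and split according to the first slot $o$ at which $k_b$ is maximal. This imposes conditions $k_b+h_b\le k_o$ for $b\ne o$, with fixed $h_b\in\{0,1\}$.

The vector $y=2^{-k_o}\zeta$ then lies in the compact set $\{0\le y_b\le1,\ y_o\ge\frac12\}$, on which $Ay\ne0$. Multiply $\sigma(2^kAy)$ by a cutoff to a small neighborhood of this set, and expand in a Fourier series of period $4$. We get
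$$\sigma(A\zeta)=\sum_wc_{w,k_o}\prod_be(w_b2^{-k_o}\zeta_b/4),$$
where $\sup_k|c_{w,k}|$ decays like any prescribed power of $|w|$. For $b\ne o$, write
$$e(w_b2^{-k_o}\zeta_b/4)\one[k_b+h_b\le k_o]=\one[k_b+h_b\le k_o]+\sum_{s\ge h_b}\big(e(w_b2^{-s}2^{-k_b}\zeta_b/4)-1\big)\one[k_b+s=k_o].$$
The function $y\mapsto e(w_b2^{-s}y/4)-1$ has norm $O(|w_b|2^{-s})$ in $C^1[\frac12,1]$.

Thus $\sigma(A\zeta)$ is a linear combination, with coefficients in $\ell^{\min(1,r)}$, of products of the factors
$$\vartheta_{k_b}(2^{-k_b}\zeta_b)\quad\text{with }\sup_k\|\vartheta_k\|_{C^1}\le1,\qquad\one[k_b+s=k_o],\qquad\one[k_b+h_b-1<k_o].$$

\subsection{From inequalities to equalities}
Consider a factor $\one[k'<k_o]$ with $k'=k_b+h_b-1$, where $o$ belongs to an index $i$ and $b$ to a different index. Choose a probability measure $\pi\ge\frac12(k_o)_*\mu_i$ on $\Z$ that charges every point. The function $x(k):=\pi((-\infty,k])$ is strictly increasing, with values in $(0,1)$. Hence
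$$\one[k'<k_o]=\sum_{l\ge0}\ \sum_{|\Omega|=2^{-l}}\one[x(k')\in\Omega^-]\,\one[x(k_o)\in\Omega^+].$$
Here $\Omega$ runs over the dyadic subintervals of $[0,1)$ whose left half $\Omega^-$ meets $x(\Z)$.

Fix the level $l$. The inner sum is the product of a cutoff in $k_b$, a cutoff in $k_o$, and one equality. The equality says that $x(k')$ and $x(k_o)$ lie in the same dyadic interval of length $2^{-l}$.

If $x(k_1)\in\Omega^-$ and $x(k_2)\in\Omega^+$, then $\pi((k_1,k_2])=x(k_2)-x(k_1)\le|\Omega|$. So for every $\Omega$ in the sum,
\begin{equation}\label{mass2}
\mu_i\{x(k_o)\in\Omega^+\}\le2^{1-l}.
\end{equation}

\subsection{Assembling the models}
Multiply the expansions of $m_1,\dots,m_M$. In each term, collect all factors that depend only on $\xi_j$ into $\phi_j$. This includes comparisons between two slots that both belong to $j$. The remaining factors are equalities between a function of $\xi_i$ and a function of $\xi_j$. List their two sides in $\kappa_{ij}$ and $\kappa_{ji}$.

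The terms are indexed by finitely many choices, by the parameters $w$ and $s$, and by a bounded number of levels. The coefficients do not depend on the levels. Terms that differ only in their levels have disjoint supports. This gives the first bound in Theorem \ref{reduction}.

Each level is attached to two indices involved in the same factor, and these are transversal by (i). By \eqref{mass1} and \eqref{mass2}, a term with largest level $l_*$ has size at most $2^{1-l_*}$. The number of choices of levels with a given $l_*$ is polynomial in $l_*$. This gives the second bound.

\subsection{The square functions}
It remains to prove that $\|S_jh\|_q\lesssim\|h\|_q$ for $q\in\{p_j,q_j\}$, uniformly over the terms. Dividing each $\phi_j$ by a constant then makes the terms model symbols.

The label $\kappa_j$ has two parts. One is the tuple $\mathbf I$ of the intervals $I_b$, for the slots of $j$ that come from functions $\ell_a$ of two vectors. The other consists of boundedly many labels, each a function of a single $k_b$.

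Let $P_{\mathbf I}:=\prod_b\one_{I_b}(\lambda_b(D))$. If $\mathbf I$ is not empty, then $q\ge2$ by (ii), and iterating Theorem \ref{classical}(3) gives
\begin{equation}\label{rdf}
\|(P_{\mathbf I}h)_{\mathbf I}\|_q\lesssim\|h\|_q.
\end{equation}
If $\mathbf I$ is empty, \eqref{rdf} is trivial for every $q$.

Attach an independent family of random signs to each of the other labels. Let $\varepsilon(\xi_j)$ be the product of the signs at the values of these labels. Khintchine's inequality, used once for each label, gives
$$\|S_jh\|_q^q\lesssim\mathbb E\,\big\|\big((\varepsilon\phi_j)(D)P_{\mathbf I}h\big)_{\mathbf I}\big\|_q^q.$$

For fixed $\mathbf I$, the centers $z_{I_b}$ are constants. On the Fourier support of $P_{\mathbf I}$, the symbol $\varepsilon\phi_j$ is a product of boundedly many factors, each a bounded multiple of a symbol from Lemma \ref{Rbound}. There are two cases to check.
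\begin{itemize}
\item For sign cutoffs, bounded functions of $k_b$ and the factors $\vartheta_{k_b}(2^{-k_b}\zeta_b)$, take $\lambda=\lambda'=\lambda_b$.
\item For a comparison between two slots $b$ and $o$ of $j$, take $\lambda=\lambda_o$ and $\lambda'=\lambda_b$. For fixed $k_o$, the comparison restricts $\lambda_b$ to at most two intervals.
\end{itemize}
These products are therefore $R$-bounded as $\mathbf I$ varies, and \eqref{rdf} gives the required estimate. No constant above depends on the coefficients of the $\ell_a$. \qed

\section{Appendix II - Counterexamples}

We prove Proposition \ref{sharp}.

\subsection{Exponents below two}
Take the forms $x$, $x+y$, $y$. Let $r=1$, $p_1=p_2=p\in(1,2)$ and $1/p_3=2-2/p$. This datum is simple. For $m=\sgn(\xi_1+\xi_2)$, the function $T_m(f_1,f_2,f_3)$ is a multiple of the Hilbert transform in $x$ of $f_1(x)f_2(x+y)f_3(y)$. It is not integrable when the $f_j$ are Gaussians.

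\subsection{Kernel variables in three functions}
We adapt the example of \cite{MPTT}. Take the forms $x$, $x+y$, $x-y$, $x+2y$, $x-2y$, with $r=1$ and $p_j=5/2$. Put
$$b=(2,1,3,0,0),\qquad b'=(2,0,0,1,3),\qquad Q=(-3,3,1,3,1),$$
and $m=\sgn(b\cdot\xi)\sgn(b'\cdot\xi)$. With $u_j=L_j(x,y)$ one checks that
$$\sum_jQ_j(u_j+b_js+b_j't)^2=\sum_jQ_ju_j^2-24st.$$
Let $f_j(u)=e^{iRQ_ju^2}\chi(u)$, where $\chi\in C_c^\infty$ and $\chi(0)=1$. Then $|T_m(f_1,\dots,f_5)(x,y)|$ is a constant multiple of
$$\Big|p.v.\iint e^{-24iRst}\Psi(s,t)\frac{ds}s\frac{dt}t\Big|,\qquad\Psi(s,t):=\prod_j\chi(u_j+b_js+b_j't).$$
The integral in $s$ equals $-i\pi\sgn(t)\Psi(0,t)+O((1+R|t|)^{-1})$, and its derivative in $t$ is $O(R)$. So the last display equals $2\pi|\Psi(0,0)|\log R+O(1)$ for $(x,y)$ near the origin. The norms of the $f_j$ do not depend on $R$.

\subsection{Marcinkiewicz symbols and the operator}
Take the forms $x$, $y$, $x+y$ with any simple exponents. Let $\varphi$ be a Schwartz function with Fourier support in $[-1,1]$, with $\varphi(0)=1$, and vanishing at the other integers. Put $\omega_i:=2^{10i}$, $R:=2^{20N}$, and
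$$f_1(x)=f_2(x):=\sum_{a=1}^R\varphi(Rx-a)e(R\omega_ax),\qquad f_3(x):=\varphi(x)\sum_{i=1}^Ne(\omega_ix).$$
Then $\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3}\lesssim N^{1/2}$, by lacunarity.

Let $\chi$ be a bump supported in $[\frac12,2]$ and equal to $1$ on $[\frac34,\frac54]$. The symbol
$$\sigma(\xi,\xi'):=\sum_{a,i}e(-\omega_ia/R)\,\chi\big(\xi/(R\omega_a)\big)\,\chi(\xi'/\omega_i)$$
satisfies \eqref{marc} uniformly in $N$. So does $m=\sigma(\xi_1,\xi_3)\sigma(\xi_2,\xi_3)$. We have
$$T_m(f_1,f_2,f_3)(x,y)=\varphi(x+y)\sum_{i=1}^Nh_i(x)h_i(y),$$
where
$$h_i(x)=\sum_a\varphi(Rx-a)e(R\omega_ax)e(\omega_i(x-a/R))=f_1(x)+O(2^{-10N}).$$
For a small constant $c$, we have $|f_1|\ge\frac12$ within distance $c/R$ of each point $a/R$. Hence $|T_m(f_1,f_2,f_3)|\gtrsim N$ on a set of measure $\gtrsim1$, and the norm of $T_m$ is $\gtrsim N^{1/2}$. \qed

\end{document}
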